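\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sx}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The Hamilton--May dispersal rate is unbeatable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

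\begin{abstract}
Hamilton and May showed in 1977 that competition between relatives favours dispersal, even in a uniform habitat where most dispersers die. Their model, with $N$ adults per site, has a distinguished dispersal probability $d^*$. For $N\ge2$, however, its stability has been understood only against rare mutants or nearby strategies.

We prove that it is globally unbeatable. Consider the island model with any $N$, any cost of dispersal, and any finite collection of competing strategies in any arrangement. Then $r$ individuals using $d^*$ take over with probability at least $1-e^{-\beta r}$, where $\beta>0$ does not depend on the number of sites. For large $N$ and dispersal probabilities of order $1/N$, the same holds on every symmetric network of subexponential growth, and on lattices the winner spreads at linear speed. For the limiting system of Wright--Fisher diffusions we find the sharp trade-off between growth and migration. We also obtain an exact, network-independent fixation probability for the faster of two otherwise identical types. The proofs rest on a weighted type frequency whose sum over the sites is a submartingale.
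\end{abstract}

\section{Introduction}

The basic model for the evolution of dispersal in a stable habitat is due to Hamilton and May \cite{HM} and to Comins, Hamilton and May \cite{CHM}. The habitat consists of identical sites, called \emph{demes}, each supporting $N$ asexual adults. An adult produces many juveniles and sends a heritable fraction $d$ of them away. A disperser dies with probability $c$. The $N$ places of each deme are then filled at random from the juveniles present. No deme is better than another, so a disperser gains nothing for itself. Dispersal is favoured nevertheless, because a juvenile that stays at home competes with its relatives. When dispersers settle in a uniformly chosen deme, the two effects balance to first order at
\begin{equation}\label{dstar}
d^*=\frac{2}{1+2Nc+\sqrt{1+4N(N-1)c^2}}\,;
\end{equation}
see \cite{CHM,Frank,Taylor}. This equals $1/(1+c)$ for $N=1$, and is asymptotic to $1/(2Nc)$ for large $N$.

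\medskip
A second reason to study this model comes from the theory of competing species. In deterministic reaction--diffusion models with a heterogeneous habitat, the slower of two otherwise identical species wins \cite{Hastings,DHMP}. Simulations and asymptotic expansions show that demographic noise acts in the opposite direction \cite{KS,WSD,LKD,PB,SPB}. For large $N$ the Hamilton--May model becomes a system of interacting Wright--Fisher diffusions with type-dependent migration, which isolates this effect of the noise.

\medskip
\noindent{\bf Main question and significance. }
Formula \eqref{dstar} says that selection between $d^*$ and a nearby strategy vanishes to first order. The prediction drawn from it is much stronger: $d^*$ should be \emph{unbeatable}, to use Hamilton's word \cite{Hamilton}. {\bf Does $d^*$ take over from any initial frequency, against any collection of competing strategies?} A first order condition cannot decide this. It leaves room for mutants of large effect, for stable polymorphisms, and for coalitions of slow and fast dispersers that resist $d^*$ together. It also says nothing about a population that $d^*$ enters as a single mutant.

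\medskip
\noindent{\bf Known results. }
For $N=1$ and infinitely many demes, the type frequencies obey an explicit deterministic recursion. Global comparisons in that case go back to Hamilton and May \cite{HM} and Motro \cite{Motro}, and the expected increase of the $d^*$ type for $N=1$ should be credited to them.

For $N\ge2$ the global frequencies no longer satisfy a closed recursion. The value \eqref{dstar} is obtained by first order invasion or inclusive fitness calculations \cite{CHM,Frank,Taylor}. Ajar \cite{Ajar} derived second order conditions for local stability when there are infinitely many demes; see \cite{POW} for heterogeneous habitats. First order theories for finitely many demes and for stepping stone lattices are developed in \cite{Comins,GR,RB}. All these analyses concern a rare mutant or a small difference between strategies. To our knowledge the question above has remained open for every $N\ge2$, and in every spatially explicit version of the model.

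For two types that differ only in diffusivity, Pigolotti and Benzi \cite{PB} derived a stochastic equation for the frequency of the faster type. They computed its advantage perturbatively, to first order in the difference of the diffusivities.

\medskip
\noindent{\bf More related work. }
When all types migrate at the same rate and differ in fitness, much more is known. An exponential of the total frequency is a martingale, which gives Maruyama's formula for the fixation probability \cite{Maruyama}. Duality with branching coalescing walks describes the long time behaviour \cite{SU,DMS}, and the biased voter model spreads linearly \cite{BG}. Models close to the voter model in three or more dimensions can be treated by the perturbation theory of \cite{CDP}. In our setting the migration rates are far apart and there are many types. We use neither a dual process nor a monotone coupling.

\medskip
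\noindent{\bf Mathematical contributions. }
\begin{enumerate}[leftmargin=*]
\item Theorem \ref{T:island} answers the main question in the classical island model, {\bf for all deme sizes, all costs, all numbers of demes and all competitors}. No limit is taken.

\item Theorem \ref{T:network} gives the same answer on every symmetric network of subexponential growth, when the demes are large and the dispersal probabilities are of order $1/N$. The threshold for $N$ does not depend on the network. Small demes on general networks are not covered; see Problem \ref{P:small}.

\item Theorem \ref{T:diffusion} treats interacting Wright--Fisher diffusions in which each type has its own growth rate and migration rate. It identifies exactly when one type prevails on all networks and at all overall speeds of migration. Theorem \ref{T:exact} computes the fixation probability for the lattice form of the equation in \cite{PB}, for any two migration rates.

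\item The main new ingredient is a choice of weights $w_j$ for the types, with the following property. If each deme is represented by the weighted frequency of the focal type, then the sum over the demes is a submartingale, whatever the competitors are. The weights play the part of reproductive values. The other tools are standard: size-biased sampling, exponential supermartingales as in \cite{Maruyama}, localization by slowly varying weights, and canonical paths \cite{DS}.
\end{enumerate}

Section \ref{S:models} defines the models and Section \ref{S:main} states the results. Theorem \ref{T:island} is proved in Section \ref{S:island}. Section \ref{S:drift} contains the drift estimates on general networks, and Sections \ref{S:network} and \ref{S:exact} deduce the other theorems. The Appendix covers existence of the diffusions, an extension and some open problems.

\section{Dispersal models on networks}\label{S:models}

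A {\bf network} is a finite or countable set $\Lambda$ of demes together with a symmetric stochastic matrix $(a_{xy})_{x,y\in\Lambda}$. We write $x\sim y$ if $a_{xy}>0$, and $\dist$ for the resulting graph distance. For bounded $f:\Lambda\to\RR$ let
\[
af(x):=\sum_y a_{xy}f(y),\qquad \Delta f:=af-f .
\]

\begin{assumption}\label{A:graph}
The graph is connected and, for some $o\in\Lambda$, we have $\sum_x e^{-\eta\dist(o,x)}<\infty$ for every $\eta>0$.
\end{assumption}

\begin{example}
Every finite connected network satisfies Assumption \ref{A:graph}. The {\bf island model} has $n$ demes and $a_{xy}=1/n$ for all $x,y$. A {\bf lattice network} has $\Lambda=\ZZ^\nu$, $\nu\ge1$, with $a$ of finite range and bounded away from zero on nearest neighbour pairs. It satisfies Assumption \ref{A:graph} too.
\end{example}

There are finitely many types $j=0,1,\dots,k$. Type $0$ is the focal type and the others are its \emph{competitors}. Let $\Sx$ be the simplex of probability vectors on $\{0,\dots,k\}$. A state is an element $u$ of the compact space $\Sx^\Lambda$, where $u_j(x)$ is the frequency of type $j$ in deme $x$. We write
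\[
p_x:=u_0(x),\qquad |p|:=\sum_x p_x\in[0,\infty],
\]
and $p(t,x)$, $|p(t)|$ for these quantities at time $t$.

\medskip
\noindent{\bf The Hamilton--May chain. }
Fix a deme size $N\ge1$, a cost $c\in[0,1)$ and distinct dispersal probabilities $d_0,\dots,d_k\in[0,1]$. All frequencies are multiples of $1/N$. After dispersal, the amount of juveniles of type $j$ in deme $x$ is
\begin{equation}\label{Y}
Y_j(x):=(1-d_j)\,u_j(x)+(1-c)\,d_j\,au_j(x).
\end{equation}
Put $|Y(x)|:=\sum_jY_j(x)$ and $\pi_j(x):=Y_j(x)/|Y(x)|$. The next generation in deme $x$ consists of $N$ independent draws from $\pi(x)$, independently for different demes. We have $|Y(x)|>0$ in the island model, and on any network if all $d_j<1$. These are the only cases we use.

\medskip
\noindent{\bf Interacting Wright--Fisher diffusions. }
Now give type $j$ a migration rate $m_j\ge0$ and a growth rate $s_j\in\RR$. Put
\begin{equation}\label{Bb}
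B_j:=m_j\,\Delta u_j+s_j\,u_j,\qquad b_j:=B_j-u_j\sum_iB_i .
\end{equation}
By {\bf the diffusion} we mean any continuous $\Sx^\Lambda$-valued process, adapted to a filtration $(\F_t)$, such that
\begin{equation}\label{SDE}
du_j(x)=b_j(x)\,dt+dM_j(x),\qquad
d\langle M_i(x),M_j(y)\rangle={\bf 1}_{\{x=y\}}\,u_i(x)\big(\delta_{ij}-u_j(x)\big)\,dt,
\end{equation}
where the $M_j(x)$ are martingales. Such processes exist (Section \ref{S:exist}), and our results hold for all of them.

The two models are linked by the fact that \eqref{Y} can be written as
\begin{equation}\label{YB}
Y=u+\frac1N B^N,\qquad\text{where $B^N$ is \eqref{Bb} with }\ m_j^N=(1-c)Nd_j,\quad s_j^N=-cNd_j .
\end{equation}

\medskip
\noindent{\bf Winning. }
In either model, the \emph{takeover event} is
\[
\T:=\Big\{\lim_{t\to\infty}p(t,x)=1\ \text{ for all }x\in\Lambda\Big\}.
\]

\begin{definition}\label{D:prevail}
Type $0$ {\bf prevails with constant $\beta>0$} if, from every initial state,
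\begin{enumerate}
\item[{\rm(P1)}] almost surely, either $\T$ occurs or $|p(t)|\to0$;
\item[{\rm(P2)}] $\P(\T)\ge 1-\exp\big(-\beta\,|p(0)|\big)$.
\end{enumerate}
On a lattice network, type $0$ {\bf spreads linearly} if there is $v>0$ such that, from every initial state, $\sum_{|x|_1\le vt}\big(1-p(t,x)\big)\to0$ almost surely on $\T$.
\end{definition}

For the chain, all the limits in this definition are attained after finitely many generations.

\section{Main results}\label{S:main}

\subsection{The Hamilton--May chain}

Our principal result concerns the classical model.

\begin{theorem}\label{T:island}
Let $N\ge1$ and $c\in(0,1)$. Let $d_0=d^*$ be given by \eqref{dstar}, and let $d_1,\dots,d_k$ be any distinct numbers in $[0,1]\setminus\{d^*\}$. There is $\beta>0$, depending only on $N$, $c$ and the $d_j$, such that type $0$ prevails with constant $\beta$ in the island model with any number $n$ of demes.
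\end{theorem}

\begin{remark}[Invasion and resistance]
A single individual using $d^*$ takes over with probability at least $1-e^{-\beta/N}$, however large the population is. If the $d^*$ type holds a fraction $\eps$ of the population, it is lost with probability at most $e^{-\beta\eps n}$. No other dispersal probability has the property in Theorem \ref{T:island}, as one sees by letting it share a large population equally with $d^*$.
\end{remark}

On other networks the balance point for fixed $N$ depends on the network \cite{GR}. The next theorem shows that for large $N$ the geometry does not affect the winner.

\begin{theorem}\label{T:network}
Let $c\in[0,1)$ and let $d_j=d_j(N)$ satisfy $Nd_j\to\mu_j\in[0,\infty)$. Suppose that the $\mu_j$ are distinct, that $\mu_0>0$, and that
\begin{equation}\label{mucond}
(\mu_j-\mu_0)(2c\mu_0-1)\ge0\qquad\text{for }j=1,\dots,k .
\end{equation}
There are $N_0$ and $\beta>0$ such that, for all $N\ge N_0$, type $0$ prevails with constant $\beta$ on every network satisfying Assumption \ref{A:graph}. It also spreads linearly on every lattice network.
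\end{theorem}

\begin{remark}[The three cases of \eqref{mucond}]
If $d_0=d^*$, then $\mu_0=1/(2c)$ and \eqref{mucond} holds for \emph{all} competitors, slower and faster ones together. If all $\mu_j$ lie below $1/(2c)$, the fastest type prevails; in particular it always does when $c=0$. If all $\mu_j$ lie above $1/(2c)$, the slowest type prevails. By (P2), takeover is certain when type $0$ starts with infinitely many individuals.
\end{remark}

\subsection{The trade-off between growth and migration}

For the diffusion with $m_0>0$, define
\begin{equation}\label{g}
g_j:=s_0-s_j-\frac{m_j-m_0}{2m_0}.
\end{equation}

\begin{assumption}\label{A:trade}
We have $m_0>0$. For each $j\ge1$ we have $g_j\ge0$ and $(m_j,s_j)\ne(m_0,s_0)$.
\end{assumption}

\begin{theorem}\label{T:diffusion}
\begin{enumerate}[leftmargin=*]
\item[{\rm(i)}] Under Assumption \ref{A:trade} there is $\beta>0$, depending only on the $(m_j,s_j)$, such that type $0$ prevails with constant $\beta$ in the diffusion on every network satisfying Assumption \ref{A:graph}. It also spreads linearly on every lattice network.
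\item[{\rm(ii)}] Suppose $m_0,m_j>0$ and $g_j<0$. There are $A,r,\beta>0$ with the following property. Consider the diffusion on the island model with only the types $0$ and $j$, and with migration rates $Am_0$ and $Am_j$. Then $\P(\T)\le e^{-\beta n}$ whenever $|p(0)|\le rn$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
Multiplying all migration rates by $A$ does not change \eqref{g}. So among distinct types with positive migration rates, the conclusion of (i) holds for every $A$ if and only if all $g_j\ge0$. A faster type can therefore carry a growth deficit of up to $\frac12(1-m_j/m_0)$. This is an effect of the noise: without it, the type with the largest growth rate wins from spatially constant positive initial data.
\end{remark}

For two types with equal growth rates, the equation for $p$ is
\begin{equation}\label{PBeq}
dp=\big[m_1+(m_0-m_1)(1-p)\big]\,\Delta p\,dt+dM_0 .
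\end{equation}
This is the lattice form of the equation in \cite{PB}.

\begin{theorem}\label{T:exact}
Let $k=1$, $s_0=s_1$ and $m_0>m_1\ge0$, and put $\rho:=1-m_1/m_0$. On every network satisfying Assumption \ref{A:graph},
\[
\P(\T)=\frac{1-\prod_{x\in\Lambda}\big(1-\rho\,p(0,x)\big)}{1-(m_1/m_0)^{|\Lambda|}},
\]
where the denominator is $1$ if $\Lambda$ is infinite.
\end{theorem}

If $m_1>0$ and each deme starts with a single type, this is Maruyama's formula with selection coefficient $\frac12\log(m_0/m_1)$.

\bigskip
\noindent{\bf\Large Proofs. }We begin with the island model, where the algebra is exact for every $N$. Sections \ref{S:drift}--\ref{S:exact} can be read independently of it.

\section{Proof of Theorem \ref{T:island}}\label{S:island}

In this section a bar denotes the average over the $n$ demes, so that $af=\bar f$. The positive constants $\kappa$ and $C$ depend only on $N$, $c$ and the $d_j$, and may change from line to line. We fix the current state and mark quantities of the next generation by a prime.

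\subsection{Weighted frequencies}

The number $d^*$ is the smaller root of $Nc(1+c)d^2-(1+2Nc)d+1=0$, and $d^*\le1/(1+Nc)$. Hence $z:=\frac1{Nc}-d^*$ is positive, and the quadratic equation reads
\begin{equation}\label{quad}
(1-d^*)\,z=d^*(1-cd^*).
\end{equation}
Define the weights
\begin{equation}\label{wN}
w_j:=\frac{1-cd_j}{c\,\big(Nz+(N-1)d_j\big)},\qquad \tilde w_j:=\frac{1+(N-1)w_j}{N}.
\end{equation}
The $w_j$ are positive and strictly decreasing as a function of $d_j$, and $w_0=1$. Rearranging \eqref{wN} gives
\begin{equation}\label{affine}
\tilde w_j\,d_j=\frac1{Nc}-z\,w_j .
\end{equation}
Put
\[
V_x:=\sum_jw_ju_j(x),\qquad W_x:=\sum_j\tilde w_jY_j(x),\qquad q_x:=\frac{p_x}{V_x}\in[0,1],\qquad Q:=\sum_xq_x .
\]
Finally let $\alpha_0:=1-d^*$ and $\alpha_1:=(1-c)d^*$. Both are positive, and $Y_0(x)=\alpha_0p_x+\alpha_1\bar p$.

\begin{lemma}\label{L:algebra}
For all demes $x,y$,
\[
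W_x-W_y=\Big(1-\frac1N+z\Big)(V_x-V_y)\qquad\text{and}\qquad
\alpha_0W_x+\alpha_1\bar W=(\alpha_0+\alpha_1)^2\,V_x .
\]
\end{lemma}

\begin{proof}
By \eqref{Y} and \eqref{affine},
\begin{align*}
W_x&=\frac1N+\Big(1-\frac1N\Big)V_x-\Big(\frac1{Nc}-zV_x\Big)+(1-c)\Big(\frac1{Nc}-z\bar V\Big)\\
&=\Big(1-\frac1N+z\Big)V_x-(1-c)z\,\bar V .
\end{align*}
This gives the first identity. Averaging gives $\bar W=(1-\frac1N+cz)\bar V=(1-cd^*)\bar V=(\alpha_0+\alpha_1)\bar V$.

The coefficient of $\bar V$ in $\alpha_0W_x+\alpha_1\bar W$ is therefore $(1-c)\big[d^*(1-cd^*)-(1-d^*)z\big]$, which vanishes by \eqref{quad}. So $\alpha_0W_x+\alpha_1\bar W$ is a constant multiple of $V_x$. Averaging over $x$ shows that the constant is $(\alpha_0+\alpha_1)^2$.
\end{proof}

\subsection{Drift and fluctuations}

Let $\D:=n\,\bar p\,(1-\bar p)$.

\begin{prop}\label{P:island}
In every state, $\ \E Q'-Q\ge\kappa\,\D\ $ and $\ \sum_x\Var(q_x')\le C\,\D$.
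\end{prop}

\begin{proof}
We use Jensen's inequality twice, in the following form. If $0<X\le C$, then
\begin{equation}\label{Jensen}
\E\frac1X-\frac1{\E X}=\E\,\frac{(X-\E X)^2}{X\,(\E X)^2}\ge\frac{\Var X}{C^3}.
\end{equation}

\noindent{\bf Sampling within a deme. }
By symmetry among the $N$ draws, $\E q_x'=\pi_0(x)\,\E[1/X]$, where $X$ is the average weight of one adult of type $0$ and $N-1$ independent draws from $\pi(x)$. We have
\[
\E X=\sum_j\tilde w_j\pi_j(x)=\frac{W_x}{|Y(x)|},\qquad
\Var X=\frac{N-1}{N^2}\sum_{i<j}\pi_i(x)\pi_j(x)(w_i-w_j)^2 .
\]
Since $w_j\ne w_0$ for $j\ge1$, inequality \eqref{Jensen} gives
\begin{equation}\label{step1}
\E Q'\ge\sum_x\frac{Y_0(x)}{W_x}+\kappa\,G_1,\qquad G_1:=(N-1)\sum_x\pi_0(x)^2\big(1-\pi_0(x)\big).
\end{equation}

\noindent{\bf Dispersal between demes. }
Sorting the juveniles of type $0$ by their deme of birth,
\[
\sum_x\frac{Y_0(x)}{W_x}=\sum_xp_x\bigg[\frac{\alpha_0}{W_x}+\frac{\alpha_1}{n}\sum_y\frac1{W_y}\bigg].
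\]
The bracket equals $(\alpha_0+\alpha_1)\E[1/X]$, where now $X=W_x$ with probability $\alpha_0/(\alpha_0+\alpha_1)$, and otherwise $X=W_y$ for a uniformly chosen $y$. By Lemma \ref{L:algebra}, $\E X=(\alpha_0+\alpha_1)V_x$ and $\Var X\ge\frac\kappa n\sum_y(V_x-V_y)^2$. So \eqref{Jensen} and \eqref{step1} give
\begin{equation}\label{step2}
\E Q'\ge Q+\kappa\,(G_1+G_2),\qquad G_2:=\frac1n\sum_{x,y}p_x(V_x-V_y)^2 .
\end{equation}
In particular $Q$ is a submartingale.

\medskip
\noindent{\bf Size of the gain. }
Let $S$ be the set of demes containing type $0$, and $T$ the set of demes containing a competitor. Then $\D\le|S||T|/n$, so it suffices to show that $G_1+G_2\ge\kappa|S||T|/n$.

If $N=1$, then $|V_x-V_y|\ge\kappa$ for $x\in S$ and $y\in T$, and the bound follows from $G_2$.

Let $N\ge2$. Since $|Y(x)|\le2$, we have $\pi_0(x)\ge\alpha_0/(2N)$ for $x\in S$. Call a competitor \emph{sedentary} if $d_j=0$. There is at most one such type. Each deme of $T$ lies in one of the following sets.
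\begin{itemize}
\item The set $T_1$ of demes containing a competitor that is not sedentary. Its dispersers reach every deme, so $1-\pi_0(x)\ge\kappa|T_1|/n$ for all $x$. Hence $G_1\ge\kappa|S||T_1|/n$.
\item The set $T_2$ of demes containing both type $0$ and the sedentary type. In such a deme $\pi_0$ and $1-\pi_0$ are both at least $\kappa$. Hence $G_1\ge\kappa|T_2|\ge\kappa|S||T_2|/n$.
\item The set $T_3$ of demes containing only the sedentary type. That type has the largest weight, so $V_y-V_x\ge\kappa$ for $x\in S$ and $y\in T_3$. Hence $G_2\ge\kappa|S||T_3|/n$.
\end{itemize}
This proves the first assertion.

\medskip
\noindent{\bf Variance. }
We claim that
\begin{equation}\label{offspring}
\sum_x\pi_j(x)\le(N+4)\,n\,\bar u_j\qquad\text{for every }j .
\end{equation}
Let $\phi_x:=\sum_id_iu_i(x)$, so that $|Y(x)|=1-\phi_x+(1-c)\bar\phi$. The first term of \eqref{Y} contributes at most ${\bf 1}_{\{u_j(x)>0\}}\le Nu_j(x)$ to $\pi_j(x)$. The second term contributes at most $2\bar u_j$ if $\phi_x\le\frac12$. Otherwise it contributes at most $\bar u_j/\bar\phi$, and this happens in at most $2n\bar\phi$ demes. Summing gives \eqref{offspring}.

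The variable $q_x'\in[0,1]$ equals $0$ if no draw has type $0$, and equals $1$ if all draws have type $0$. Thus $\Var(q_x')\le N\min\{\pi_0(x),1-\pi_0(x)\}$. By \eqref{offspring},
\[
\sum_x\Var(q_x')\le N(N+4)\,n\min\{\bar p,1-\bar p\}\le C\,\D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:island}]
Since $0\le Q\le n$, Proposition \ref{P:island} gives $\sum_t\E\D_t<\infty$. The state space is finite, so the chain reaches $\{\D=0\}$ almost surely. Type $0$ is then fixed or lost, which is (P1).

Given the current state, the $q_x'$ are independent. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$, we have for $0<\lambda\le1$
\[
\E\,e^{-\lambda(Q'-Q)}\le\exp\Big(-\lambda(\E Q'-Q)+\lambda^2\sum_x\Var(q_x')\Big)\le\exp\big(-\lambda(\kappa-C\lambda)\D\big).
\]
Take $\lambda=\min\{1,\kappa/C\}$, which does not depend on $n$. Then $e^{-\lambda Q_t}$ is a supermartingale. It equals $1$ once type $0$ is lost, so $\P(\T^c)\le e^{-\lambda Q_0}$. As $Q_0\ge|p(0)|/\max_jw_j$, this is (P2).
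\end{proof}

\section{Uniform drift estimates}\label{S:drift}

From now on the constants $C$ depend only on the parameters $(m_j,s_j)$, and on the test function when there is one. They do not depend on the network or on the state unless we say so.

For $f$ smooth near $\Sx$, write $f_x:=f(u(x))$. By It\^o's formula, the drift of $f_x$ under \eqref{SDE} is
\[
Lf_x:=\nabla f(u(x))\cdot b(x)+(\A f)(u(x)),\qquad \A:=\frac12\sum_{i,j}u_i(\delta_{ij}-u_j)\,\partial_i\partial_j .
\]
It depends only on the restriction of $f$ to $\Sx$. We measure the contact between type $0$ and its competitors by
\[
h_{xy}:=p_x(1-p_y)+p_y(1-p_x),\qquad D_x:=p_x(1-p_x)+\sum_ya_{xy}h_{xy}.
\]

\subsection{An exact identity}

Let $m_0>0$. The weights for the diffusion are
\begin{equation}\label{w}
w_j:=\frac{2m_0}{m_0+m_j}\in(0,2].
\end{equation}
They satisfy $w_0=1$ and
\begin{equation}\label{wid}
m_jw_j=m_0(2-w_j),\qquad w_j-1=-w_j\,\frac{m_j-m_0}{2m_0}.
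\end{equation}
Define functions near $\Sx$ by $V:=\sum_jw_ju_j$, $\ q:=u_0/V$ and $\sigma^2:=\sum_ju_j(w_j-V)^2$.

\begin{lemma}\label{L:identity}
Let $I_{xy}:=m_0\,(p_y/V_x-p_x/V_y)$. Then
\begin{equation}\label{identity}
Lq_x=\sum_ya_{xy}I_{xy}+q_x\bigg[m_0\sum_ya_{xy}\frac{(V_x-V_y)^2}{V_xV_y}+\frac{\sigma_x^2}{V_x^2}+\frac1{V_x}\sum_{j\ge1}w_jg_ju_j(x)\bigg].
\end{equation}
Moreover $I_{xy}=-I_{yx}$ and $|I_{xy}|\le Ch_{xy}$.
\end{lemma}

\begin{proof}
The function $q$ is homogeneous of degree zero, so $\sum_ju_j\partial_jq=0$ and $\sum_{i,j}u_iu_j\partial_i\partial_jq=0$. Hence
\[
Lq=\sum_jB_j\,\partial_jq+\frac12\sum_ju_j\,\partial_j^2q,\qquad
\partial_jq=\frac{{\bf 1}_{\{j=0\}}-qw_j}{V},\qquad \partial_j^2q=-\frac{2w_j}{V}\,\partial_jq .
\]

\noindent{\bf Noise and growth. }
These terms are
\[
\frac12\sum_ju_j\partial_j^2q=q\Big[\frac{\sigma^2}{V^2}+\frac{V-1}{V}\Big],\qquad
\sum_js_ju_j\partial_jq=\frac qV\sum_jw_j(s_0-s_j)u_j .
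\]
Write $V-1=\sum_j(w_j-1)u_j$ and use the second identity in \eqref{wid}. The two expressions then add up to the last two terms of \eqref{identity}.

\medskip
\noindent{\bf Migration. }
By the first identity in \eqref{wid}, $\sum_jm_jw_j\Delta u_j=-m_0\Delta V$. So the migration term is $m_0(\Delta p+q\,\Delta V)/V$. It gives the remaining terms of \eqref{identity}, because
\[
\frac{p_y-p_x}{V_x}+\frac{p_x(V_y-V_x)}{V_x^2}=\frac{p_y}{V_x}-\frac{p_x}{V_y}+q_x\,\frac{(V_x-V_y)^2}{V_xV_y}.
\]

\noindent{\bf The flux. }
We have $I_{xy}=m_0(p_yV_y-p_xV_x)/(V_xV_y)$ and $V\ge\min_jw_j>0$. Since $|w_j-1|\le1$, we have $|V-1|\le1-p$. Therefore
\[
|p_yV_y-p_xV_x|\le|p_y-p_x|+p_x(1-p_x)+p_y(1-p_y)\le2h_{xy}. \qedhere
\]
\end{proof}

\subsection{A strict Lyapunov function}

Under Assumption \ref{A:trade} the bracket in \eqref{identity} is nonnegative. However, the gain can be as small as $p_x^2$ when type $0$ is rare, and it can vanish although $D_x>0$. We correct $q$ by a cubic polynomial to obtain a gain of order $D_x$.

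Let $\Cl$ be the set of functions on $\Sx$ of the form
\begin{equation}\label{class}
f=r\,u_0+\sum_{j\ge1}u_0u_jR_j(u),\qquad r\in\RR,\quad R_j\text{ smooth near }\Sx .
\end{equation}
It is a vector space. It is closed under products, because $u_0^2=u_0-\sum_{j\ge1}u_0u_j$. It contains $q=u_0+\sum_{j\ge1}u_0u_j(1-w_j)/V$.

\begin{prop}\label{P:lyap}
Under Assumption \ref{A:trade} there are $\psi\in\Cl$ and $\kappa>0$, depending only on the $(m_j,s_j)$, such that
\begin{equation}\label{psibounds}
C^{-1}u_0\le\psi\le Cu_0,\qquad C^{-1}(1-u_0)\le1-\psi\le C(1-u_0),
\end{equation}
and such that on every network
\begin{equation}\label{lyap}
L\psi_x\ge\sum_ya_{xy}J_{xy}+4\kappa D_x ,
\end{equation}
where $J_{xy}=-J_{yx}$ and $|J_{xy}|\le Ch_{xy}$.
\end{prop}

\begin{proof}
We have $V\le2$, $\ q\ge p/2$ and $\sigma^2\ge p\sum_{j\ge1}u_j(1-w_j)^2$. Lemma \ref{L:identity} therefore gives
\begin{equation}\label{qlower}
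Lq_x\ge\sum_ya_{xy}I_{xy}+\delta\,p_x^2(1-p_x),\qquad
\delta:=\min_{j\ge1}\Big[\frac{(1-w_j)^2}{8}+\frac{w_jg_j}{4}\Big].
\end{equation}
Here $\delta>0$: if $w_j=1$, then $m_j=m_0$, so $g_j=s_0-s_j$ is nonzero.

Let $K:=\max_j(m_j+|s_j|)$. Then $|\sum_iB_i|\le2K$, and so $b_0\ge m_0\,ap-3Kp$. Put $\alpha:=1/(12K+2)$ and define $\chi$ by
\[
\chi(0)=0,\qquad\chi'(p)=(1-p)(p+\alpha).
\]
Then
\begin{align}
L\chi(p)&=\chi'(p)\,b_0+\tfrac12p(1-p)(1-\alpha-2p)\notag\\
&\ge\alpha m_0(1-p)\,ap+\tfrac14p(1-p)-(3K+1)\,p^2(1-p).\label{chilower}
\end{align}
Take $\eps:=\delta/(3K+1)$. Add $\eps$ times \eqref{chilower} to \eqref{qlower}, and use $2(1-p_x)p_y=h_{xy}+p_y-p_x$. This gives
\[
L\big(q+\eps\chi(u_0)\big)_x\ge\sum_ya_{xy}\Big[I_{xy}+\frac{\eps\alpha m_0}2(p_y-p_x)\Big]+\frac\eps4\,p_x(1-p_x)+\frac{\eps\alpha m_0}2\sum_ya_{xy}h_{xy}.
\]
The square bracket is antisymmetric and bounded by $Ch_{xy}$. So
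\[
\psi:=\frac{q+\eps\chi(u_0)}{1+\eps\chi(1)}\in\Cl
\]
satisfies \eqref{lyap}. The bounds \eqref{psibounds} hold for $q$, since $1-q=\sum_{j\ge1}w_ju_j/V$. They carry over to $\psi$ because $\chi$ is increasing and Lipschitz on $[0,1]$.
\end{proof}

\subsection{Finite demes}

To transfer \eqref{lyap} to the chain, we need error terms that are small compared with $D_x$. This is the purpose of the class $\Cl$.

\begin{lemma}\label{L:transfer}
Let $f\in\Cl$.
\begin{enumerate}
\item[{\rm(a)}] $|Lf_x|\le CD_x$.
\item[{\rm(b)}] Suppose the parameters in \eqref{YB} converge to $(m_j,s_j)$ as $N\to\infty$. Let $U$ be the frequency vector in deme $x$ after one generation of the chain started from $u$. Then
\[
\big|\,N\big(\E f(U)-f_x\big)-Lf_x\,\big|\le\eps_ND_x ,
\]
where $\eps_N\to0$ does not depend on the network, on $u$ or on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $x$ from the notation. Let $K:=\max_j(|m_j|+|s_j|)$. Then $|B_j|\le K(u_j+au_j)$, so $(1-p)|B_0|\le KD$ and $p\sum_{j\ge1}|B_j|\le KD$. Since $b_0=(1-p)B_0-p\sum_{j\ge1}B_j$, we get
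\begin{equation}\label{bbounds}
|b_0|\le2KD,\qquad p\sum_{j\ge1}|b_j|\le3KD,\qquad\sum_j|b_j|\le4K .
\end{equation}
These bounds hold for parameters of either sign, and $b$ is linear in the parameters.

Let $e_j$ be the unit vectors. The product rule gives, for $j\ge1$,
\begin{equation}\label{Aprod}
\A(u_0u_jR)=u_0u_j\big[\A R+\nabla R\cdot(e_0+e_j-2u)-R\big].
\end{equation}
Also $\A u_0=0$. So $\A f\in\Cl$ and $|\A f|\le Cp(1-p)$. Write $f=u_0G$ with $G$ smooth. Then $\nabla f\cdot b=b_0G+p\,\nabla G\cdot b$, which is $O(D)$ by \eqref{bbounds}. This proves (a).

\medskip
\noindent{\bf Dispersal step. }
Let $b^N$ be \eqref{Bb} with the parameters in \eqref{YB}. Then $\pi-u=b^N/(N|Y|)$ and $|Y|=1+O(1/N)$. We have
\[
f(\pi)-f(u)=(\pi_0-p)\,G(\pi)+p\,\big(G(\pi)-G(u)\big).
\]
Expand $G$ around $u$, and apply \eqref{bbounds} to $b^N$ and to $b^N-b$. This gives
\begin{equation}\label{detstep}
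f(\pi)-f(u)=\frac1N\,\nabla f(u)\cdot b+o(1)\,\frac DN .
\end{equation}
In particular the left side is $O(D/N)$ for every $f\in\Cl$. Applied to $\A f$ and to $u_0(1-u_0)$, this yields
\begin{equation}\label{detstep2}
\A f(\pi)=\A f(u)+O(D/N),\qquad\pi_0(1-\pi_0)\le CD .
\end{equation}

\noindent{\bf Sampling step. }
By symmetry among the draws,
\[
\E\big[U_0U_jR(U)\big]=\Big(1-\frac1N\Big)\pi_0\pi_j\,\E R(\hat U),
\]
where $\hat U$ is the frequency vector of one adult of type $0$, one of type $j$, and $N-2$ draws from $\pi$. The vector $\hat U-\pi$ has mean $(e_0+e_j-2\pi)/N$, covariances $(N-2)N^{-2}\pi_i(\delta_{il}-\pi_l)$, and third absolute moments $O(N^{-3/2})$. By Taylor's formula,
\[
\E R(\hat U)=R(\pi)+\frac1N\big[\nabla R(\pi)\cdot(e_0+e_j-2\pi)+\A R(\pi)\big]+O(N^{-3/2}).
\]
Compare with \eqref{Aprod}, sum over the terms of \eqref{class}, and use $\E U_0=\pi_0$. We obtain
\[
\E f(U)-f(\pi)=\frac1N\,\A f(\pi)+O\big(N^{-3/2}\pi_0(1-\pi_0)\big).
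\]
Together with \eqref{detstep} and \eqref{detstep2}, this proves (b).
\end{proof}

\section{Proof of Theorems \ref{T:network} and \ref{T:diffusion}}\label{S:network}

In the setting of Theorem \ref{T:network}, the parameters in \eqref{YB} converge to $m_j=(1-c)\mu_j$ and $s_j=-c\mu_j$. For these,
\[
g_j=\frac{(\mu_j-\mu_0)(2c\mu_0-1)}{2\mu_0},
\]
so Assumption \ref{A:trade} holds. We can therefore prove Theorem \ref{T:network} and Theorem \ref{T:diffusion}(i) together. For the chain we let one generation last $1/N$ units of time. Then $t$ runs through the multiples of $1/N$, and time integrals are those of step functions.

\subsection{Localization}

Let $\psi$ and $\kappa$ be as in Proposition \ref{P:lyap}. Call $\theta:\Lambda\to(0,1]$ \emph{admissible} if $Z:=\sum_x\theta_x$ is finite and $\theta_y\le e^{\eta_0}\theta_x$ whenever $x\sim y$. The constant $\eta_0$ is chosen in the next lemma. Put
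\[
Q:=\sum_x\theta_x\psi_x\in[0,Z],\qquad\D:=\sum_x\theta_xD_x .
\]

\begin{lemma}\label{L:local}
There are $\eta_0,\lambda>0$ and $N_0$, not depending on the network, such that for every admissible $\theta$
\[
Q_t-\kappa\int_0^t\D_s\,ds\ \text{ is a submartingale}\qquad\text{and}\qquad e^{-\lambda Q_t}\ \text{ is a supermartingale}.
\]
This holds for the diffusion, and for the chain with $N\ge N_0$.
\end{lemma}

\begin{proof}
Since $a$ is symmetric and $J$ is antisymmetric,
\[
\Big|\sum_{x,y}\theta_xa_{xy}J_{xy}\Big|=\frac12\Big|\sum_{x,y}a_{xy}(\theta_x-\theta_y)J_{xy}\Big|\le C(e^{\eta_0}-1)\,\D .
\]
All these sums converge absolutely. For small $\eta_0$, \eqref{lyap} thus gives $\sum_x\theta_xL\psi_x\ge3\kappa\D$.

For the diffusion, this sum is the drift of $Q$. By Lemma \ref{L:transfer}(a), applied to $\psi$ and $\psi^2$,
\[
\frac{d\langle Q\rangle}{dt}=\sum_x\theta_x^2\,\big(L(\psi^2)_x-2\psi_xL\psi_x\big)\le C\D .
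\]
Both assertions follow from It\^o's formula when $\lambda$ is small.

For the chain, let $\xi_x\in[-1,1]$ be the increment of $\psi_x$ in one generation. Given the current state, the $\xi_x$ are independent. By Lemma \ref{L:transfer}, applied to $\psi$ and $\psi^2$, we have for large $N$
\[
\sum_x\theta_x\E\xi_x\ge\frac{2\kappa\D}N,\qquad\sum_x\theta_x^2\,\E\xi_x^2\le\frac{C\D}N .
\]
The first bound gives the first assertion. For $\lambda\le1$, the inequality $e^{-y}\le1-y+y^2$ on $[-1,1]$ gives
\[
\E\exp\Big(-\lambda\sum_x\theta_x\xi_x\Big)\le\exp\big(-\lambda(2\kappa-C\lambda)\D/N\big).
\]
This is at most $1$ when $\lambda$ is small.
\end{proof}

\subsection{Takeover or extinction}

Fix an admissible $\theta$. By Lemma \ref{L:local}, almost surely $Q_t$ converges to a limit $Q_\infty$ and $\int_0^\infty\D_t\,dt<\infty$. The functions $Q$ and $\D$ are continuous on the compact space $\Sx^\Lambda$. So the trajectory has a limit point $u$ with $\D(u)=0$ and $Q(u)=Q_\infty$.

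The graph is connected, so $\D(u)=0$ forces $p\equiv0$ or $p\equiv1$. Hence $Q_\infty\in\{0,Z\}$. By \eqref{psibounds}, $\{Q_\infty=Z\}=\T$. The supermartingale in Lemma \ref{L:local} now gives
\[
\P(\T^c\mid\F_t)\le e^{-\lambda Q_t}.
\]

By Assumption \ref{A:graph}, $\theta_x=e^{-\eta\dist(o,x)}$ is admissible for every $\eta\in(0,\eta_0]$. Letting $\eta\downarrow0$ and using \eqref{psibounds}, we find $\beta>0$, independent of the network, such that
\begin{equation}\label{cond}
\P(\T^c\mid\F_t)\le\exp\big(-\beta\,|p(t)|\big).
\end{equation}
At $t=0$ this is (P2).

On $\T^c$, the left side of \eqref{cond} tends to $1$ by L\'evy's zero--one law. So $|p(t)|\to0$ along the rational times. For the diffusion, continuity of the paths and Fatou's lemma extend this to all times. This proves (P1).

\subsection{Linear spread}

Consider a lattice network. Take $\theta_x=e^{-\eta|x|_1}$, with $\eta>0$ so small that $\theta$ is admissible. In this subsection constants may depend on the network. We claim that
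\begin{equation}\label{poincare}
Q\,(Z-Q)\le C\,\D .
\end{equation}
By \eqref{psibounds}, the left side is at most $C\sum_{x,y}\theta_x\theta_y\,p_x(1-p_y)$. The terms with $x=y$ contribute at most $C\D$.

For $x\ne y$, join $x$ to $y$ by the nearest neighbour path that corrects the coordinates in increasing order. Let $(X_z)$ be independent Bernoulli variables with means $p_z$. If $X_x=1$ and $X_y=0$, then $X_z\ne X_{z'}$ for some edge $\{z,z'\}$ of the path. Hence $p_x(1-p_y)$ is at most the sum of $h_{zz'}$ over the path.

Consider the edge leaving $z$ in the positive $i$-th direction. It lies on the path from $x$ to $y$ only if
\[
y_l=z_l\ \text{ for }l<i,\qquad x_l=z_l\ \text{ for }l>i,\qquad\max\{|x_i|,|y_i|\}\ge|z_i| .
\]
The sum of $\theta_x\theta_y$ over such pairs is at most $C\theta_z$. Since $a$ is bounded below on nearest neighbour pairs, \eqref{poincare} follows.

Let $H:=Z-Q$. By \eqref{poincare} there is $\gamma>0$ with $\kappa\D\ge\gamma H$ whenever $H\le Z/2$. For an integer $l$, let $\tau_l:=\inf\{t\ge l:H_t\ge Z/2\}$. By Lemma \ref{L:local}, the process $e^{\gamma(t\wedge\tau_l)}H_{t\wedge\tau_l}$, $t\ge l$, is a nonnegative supermartingale. It is therefore bounded almost surely.

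On $\T$ we have $H_t\to0$, so $\tau_l=\infty$ for some $l$, and $\sup_te^{\gamma t}H_t<\infty$. With $v:=\gamma/(2\eta)$,
\[
\sum_{|x|_1\le vt}\big(1-p(t,x)\big)\le Ce^{\eta vt}H_t\longrightarrow0 .
\]
This completes the proofs of Theorem \ref{T:network} and Theorem \ref{T:diffusion}(i).\qed

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{T:diffusion}(ii)]
Put $s:=s_0-s_j$, $\ \eps:=-g_j>0$ and $m(p):=m_0(1-p)+m_jp>0$. Let $\bar p$ be the average of $p$ over the demes. With two types and migration rates $Am_0$ and $Am_j$,
\[
b_0=A\,m(p)(\bar p-p)+s\,p(1-p).
\]
Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(p)=(1+\eps p)/m(p)$, and let $\Phi:=\sum_x\varphi(p_x)$. There are constants $c_1,c_2>0$ with $c_1|p|\le\Phi\le c_2|p|$. Since $\sum_x(\bar p-p_x)=0$, the drift of $\Phi$ is
\[
\sum_xp_x\big[A\eps(\bar p-p_x)+F(p_x)\big],\qquad F(p):=(1-p)\Big(s\varphi'(p)+\frac12\varphi''(p)\Big).
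\]
We have
\[
F(0)=\frac1{m_0}\Big(s+\frac{m_0-m_j}{2m_0}+\frac\eps2\Big)=-\frac\eps{2m_0}=:-2\gamma .
\]
Choose $C_0\ge2\gamma$ such that $F(p)\le-2\gamma+C_0p$ on $[0,1]$. Put $A:=C_0/\eps$ and $r_1:=\gamma/C_0\le\frac12$. The drift of $\Phi$ is then at most $(C_0\bar p-2\gamma)|p|$, which is at most $-\gamma|p|$ as long as $\bar p\le r_1$.

The quadratic variation of $\Phi$ grows at rate at most $C|p|$. So for a small $\lambda>0$, independent of $n$, the process $e^{\lambda\Phi}$ is a supermartingale until $\bar p$ reaches $r_1$. Let $r:=c_1r_1/(2c_2)<r_1$ and suppose $|p(0)|\le rn$. On $\T$ the level $r_1$ is reached, so
\[
\P(\T)\le\exp\big(\lambda(c_2r-c_1r_1)n\big)=\exp(-\lambda c_1r_1n/2). \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:exact}}\label{S:exact}

Here $g_1>0$, so Theorem \ref{T:diffusion}(i) applies. If $|p(0)|=\infty$, both sides of the formula equal $1$, the left side by (P2). So let $|p(0)|<\infty$.

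By \eqref{PBeq}, $b_0=m_0(1-\rho p)\Delta p$. In particular $b_0\le m_0\,ap$. Iterating the resulting integral inequality gives $\E p(t,\cdot)\le e^{m_0ta}p(0,\cdot)$. Since $a$ is doubly stochastic,
\begin{equation}\label{mass}
\E|p(t)|\le e^{m_0t}|p(0)| .
\end{equation}

For finite $\Lambda'\subset\Lambda$, let $\Pi^{\Lambda'}:=\prod_{x\in\Lambda'}(1-\rho p_x)$. This product is affine in each $p_x$, and the martingales of different demes are orthogonal. So It\^o's formula has no second order term, and the drift of $\Pi^{\Lambda'}$ is
\[
-\rho\,m_0\,\Pi^{\Lambda'}\sum_{x\in\Lambda'}\Delta p(x).
\]
The last sum is at most $2|p|$ in absolute value. When $|p|<\infty$, it tends to $0$ as $\Lambda'\uparrow\Lambda$. By \eqref{mass} and dominated convergence,
\[
\Pi_t:=\prod_{x\in\Lambda}\big(1-\rho\,p(t,x)\big)
\]
is a bounded martingale.

On $\T$ it converges to $(m_1/m_0)^{|\Lambda|}$. For infinite $\Lambda$ this follows from $0\le\Pi\le\Pi^{\Lambda'}$. On $\T^c$ it converges to $1$, by (P1) and the bound $\Pi\ge1-|p|$. Therefore
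\[
\Pi_0=(m_1/m_0)^{|\Lambda|}\,\P(\T)+1-\P(\T),
\]
which is the stated formula.\qed

\section{Appendix}

\subsection{Solutions of the diffusion}\label{S:exist}

Existence for \eqref{SDE} follows from the usual diffusion approximation; compare \cite[Chapter 10]{EK}. Given the $(m_j,s_j)$, the vector $Y=u+B/N$ is nonnegative and nonzero for large $N$. So it defines a chain as in Section \ref{S:models}.

In one generation, $u_j(x)$ has an increment with conditional mean $b_j(x)/N+O(N^{-2})$ and fourth moment $O(N^{-2})$. The conditional covariances are $u_i(\delta_{ij}-u_j)/N+O(N^{-2})$ within a deme and zero between demes. The space $\Sx^\Lambda$ is compact and the coefficients are continuous. Hence the chains, run for $N$ generations per unit time, are tight, and every limit point is a continuous solution of \eqref{SDE}.

\subsection{Generalizations}

The growth rates enter Lemma \ref{L:identity} only through their values at the deme $x$. So Theorem \ref{T:diffusion}(i) remains true for bounded growth rates $s_j(x)$ that vary in space, provided that $m_j\ne m_0$ and $g_j(x)\ge0$ for all $j\ge1$ and all $x$. In the proof one takes $\delta=\min_{j\ge1}(1-w_j)^2/8$ in \eqref{qlower}, and a supremum over $x$ in the definition of $K$.

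\subsection{Open problems}

\begin{problem}[Small demes]\label{P:small}
Does every translation invariant lattice network have an unbeatable dispersal probability for each fixed $N$? The candidate is the first order value of \cite{GR}. Lemma \ref{L:algebra} uses $a^2=a$. On other networks the same computation leaves a term proportional to $aV-a^2V$, which has no sign.
\end{problem}

\begin{problem}[Dispersal distance]
Our types share the kernel $a$ and differ in how often they use it. Is there an unbeatable \emph{kernel} when the types may choose how far to go, at a cost that grows with the distance?
\end{problem}

\begin{problem}[Fluctuating deme sizes]
In the logistic birth and death models of \cite{KS,LKD}, the number of individuals in a deme is random. Does the faster of two otherwise identical types prevail on $\ZZ^\nu$ in a uniform habitat, whenever the population survives?
\end{problem}

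\end{document}
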